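\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\def\H{{\mathcal H}}
\newcommand{\F}{\Bbbk}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\QSym}{{\mathcal Q}\mathit{Sym}}
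\newcommand{\id}{\mathit{id}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Terminal combinatorial Hopf algebras]{Transfer matrices and\\ terminal combinatorial Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguiar, Bergeron and Sottile proved that $\QSym$ is terminal among graded connected Hopf algebras with a character. We determine the terminal object without connectedness, for gradings by any commutative monoid, over any Noetherian ring, and with no finiteness or flatness assumption. It consists of the sequences $uA(x_1)\cdots A(x_r)v$, where $A(x)$ is an invertible matrix whose products have bounded degree. Over an arbitrary commutative ring the same object is terminal among locally finite Hopf algebras, which include all those with a basis. This proviso cannot be removed: over some rings the terminal object does not consist of generating functions at all. For gradings by $\NN$ we reduce the problem to degree $0$ over every ring, and solve it over every valuation domain. We also find the terminal odd object over every ring. It is defined by generalized Dehn-Sommerville relations and is free of rank $2^n$ in degree $n\geq1$.
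\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a commutative ring $\F$ and a commutative monoid $\Gamma$. In this paper, a \emph{combinatorial Hopf algebra} is any $\Gamma$-graded Hopf algebra $\H$ over $\F$ together with a character $\zeta:\H\to\F$. Morphisms are morphisms of graded Hopf algebras that preserve the characters. Aguiar, Bergeron and Sottile introduced this notion for $\Gamma=\NN$ and $\H$ connected of finite type. They proved that the Hopf algebra $\QSym$ of quasi-symmetric functions is then the terminal object, and noted that this holds over any commutative ring~\cite[Theorem 4.1]{ABS}. Our aim is to find the terminal object when the restrictions on $\Gamma$ and $\H$ are lifted.

Hsiao and Karaali treated connected $\NN^l$-graded Hopf algebras~\cite{HK}. The results closest to ours are due to Foissy, who removed connectedness for bialgebras over a field, first without a grading~\cite{F1} and then for $\Gamma=\NN$~\cite[Theorems 2.12 and 2.14]{F2}. He obtains the terminal bialgebras as Sweedler duals, and in~\cite{F2} the field is algebraically closed of characteristic $0$. Over a field, finite-dimensional subcoalgebras control the problem. Over a ring this tool is not available, and it is not even clear that the natural candidate is a coalgebra.

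Cofree Hopf algebras exist over every commutative ring by work of Porst~\cite{Po}, but his categorical argument does not describe them. Descriptions of cofree and dual coalgebras by recognizable series, under hypotheses on the ring, are due to Hazewinkel~\cite{Ha} and to Abuhlail, G\'omez-Torrecillas and Wisbauer~\cite{AGW}; see also~\cite{PS}. From~\cite{AGW}, which treats one variable over Noetherian rings, we take the idea that purity is the property to establish. Here it must be established while controlling both the grading and the antipode.

The paper is arranged as follows.

In Section~\ref{S:transfer} we build a flat commutative Hopf algebra $\calT$ from transfer matrices. The key step is a criterion for a series to come from such a matrix (Proposition~\ref{P:recognition}).

Section~\ref{S:terminal} contains our first main result (Theorem~\ref{T:main}):
\begin{quote}
\emph{For every $\F$ and $\Gamma$, the Hopf algebra $\calT$ is terminal among locally finite combinatorial Hopf algebras. If $\F$ is Noetherian, it is terminal among all combinatorial Hopf algebras.}
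\end{quote}
Hopf algebras that are projective over $\F$ are locally finite. The theorem has versions for coalgebras and bialgebras, which contain the terminal properties of~\cite{F1,F2} quoted above.

One would like to drop local finiteness over every ring. In Section~\ref{S:natural} we do so for $\Gamma=\NN$, up to the component of degree $0$. Our second main result (Theorem~\ref{T:adjoint}) builds the terminal object explicitly from its ungraded counterpart $\calU$, with no hypothesis on $\F$ or $\H$.

In Section~\ref{S:rings} we compute $\calU$ over every valuation domain (Theorem~\ref{T:valuation}). There $\calT$ is terminal exactly when no non-zero, non-maximal prime ideal is idempotent. We also give a ring over which, for every $\Gamma$, no algebra of generating functions is terminal (Theorem~\ref{T:counter}). So the unrestricted form of Theorem~\ref{T:main} is false. We do not obtain an explicit description of $\calU$ over all rings.

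In Section~\ref{S:odd} we determine the terminal odd object (Theorem~\ref{T:odd}). This extends~\cite[Corollary 6.2]{ABS} beyond connected Hopf algebras and beyond characteristic different from $2$.

\textbf{Conventions.} The monoid $\Gamma$ is written additively and need not be cancellative. All structure maps of a graded Hopf algebra preserve degrees, with $\F$ in degree $0$. We write $\H^*$ for the full linear dual under convolution, and $\Delta(h)=\sum h'\otimes h''$. Combinatorial bialgebras and coalgebras are defined in the same way as Hopf algebras, with $\zeta$ any linear functional in the case of coalgebras.

\section{The Hopf algebra of transfer matrices}\label{S:transfer}

Let $W$ be the set of words $w=(\gamma_1,\ldots,\gamma_r)$, $r\geq0$, in the alphabet $\Gamma$. The letter $0$ is allowed. The \emph{degree} of $w$ is $\abs w:=\gamma_1+\cdots+\gamma_r$, and a \emph{factor} of $w$ is a subword of consecutive letters. A \emph{series} is a function $f$ on $W$, with values in $\F$ unless stated otherwise. Its component of degree $\gamma$ agrees with $f$ on words of degree $\gamma$ and vanishes on the rest. We extend $f$ linearly to the graded free algebra $\calN:=\F\langle Z_\gamma:\gamma\in\Gamma\rangle$ by $f(Z_w):=f(w)$, where $Z_w:=Z_{\gamma_1}\cdots Z_{\gamma_r}$. We use the same notation for products in any family indexed by $\Gamma$.

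Let $\F[\Gamma]$ be the monoid algebra, with basis $\{x^\gamma\}$. A series with finitely many non-zero values in each length is identified with the sequence
\[
f_r:=\sum_{\gamma_1,\ldots,\gamma_r}f(\gamma_1,\ldots,\gamma_r)\,x_1^{\gamma_1}\cdots x_r^{\gamma_r}\in\F[\Gamma]^{\otimes r},\qquad r\geq0.
\]
These sequences form a commutative algebra $\calF$ under $(fg)_r:=f_rg_r$.

\begin{defi}
A square matrix $A(x)=\sum A_\gamma x^\gamma$ over $\F[\Gamma]$ is \emph{bounded} if the set $\{\abs w:A_w\neq0\}$ is finite. It is a \emph{transfer matrix} if it is bounded and invertible. Let $\calT$ be the set of series
\begin{equation}\label{E:transfer}
f(w)=uA_wv,\qquad\text{that is,}\qquad f_r=uA(x_1)\cdots A(x_r)v,
\end{equation}
where $A$ is a transfer matrix, $u$ is a row over $\F$ and $v$ is a column over $\F$. Define $\calB$ in the same way using all bounded matrices.
\end{defi}

Both classes of matrices are closed under block sums and Kronecker products. Hence $\calT$ and $\calB$ are subalgebras of $\calF$. Their elements are recognizable series in the sense of Sch\"utzenberger; see~\cite{BR}.

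\begin{exa}\label{Ex:qsym}
Let $\Gamma=\NN$ and let $\alpha=(a_1,\ldots,a_l)$ be a composition. Let $A(x)$ have $1$ along the diagonal, $x^{a_1},\ldots,x^{a_l}$ just above it, and $0$ elsewhere. The top right entry of $A(x_1)\cdots A(x_r)$ is the monomial quasi-symmetric polynomial $M_\alpha(x_1,\ldots,x_r)$. Thus $\QSym\subseteq\calT$.
\end{exa}

\begin{exa}
Let $\Gamma=\ZZ$ and $A(x)=\left(\begin{smallmatrix}1&x\\x^{-1}&0\end{smallmatrix}\right)$. This is a transfer matrix, since its determinant is $-1$ and $A_w\neq0$ forces $\abs w\in\{-1,0,1\}$. The top left entry of $A(x_1)\cdots A(x_r)$ enumerates tilings of a strip of length $r$ by squares and dominoes, a domino on $\{i,i+1\}$ having weight $x_i/x_{i+1}$. The $1\times1$ matrix $(x)$ is invertible but not bounded.
\end{exa}

\begin{lemm}\label{L:inverse}
If $A$ is a transfer matrix, then $A^{-1}=q(A)$ for some $q\in\F[z]$.
\end{lemm}
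\begin{proof}
It suffices to show that $A^{-1}$ is integral over $\F$. The coefficients of $A$ and $A^{-1}$ lie in a finitely generated subring, so we may assume that $\F$ is Noetherian. The powers $A^n$, $n\geq0$, involve only monomials $x^\gamma$ with $\gamma$ in a finite set $E$.

Suppose $\F$ is a domain with fraction field $K$. Then $A$ is a non-zero-divisor of the finite-dimensional algebra $K[A]$, so $A^{-1}\in K[A]$. The powers of $A^{-1}$ therefore involve only exponents in $E$. As their coefficients are in $\F$, they lie in a finitely generated $\F$-module, and $A^{-1}$ is integral.

In general, for each of the finitely many minimal primes of $\F$ choose a monic polynomial that annihilates $A^{-1}$ modulo that prime. The nilradical is nilpotent, so a power of the product of these polynomials annihilates $A^{-1}$.
\end{proof}

\begin{prop}\label{P:recognition}
Let $N$ be a $\F$-module and $f:W\to N$. Then $f$ has the form~\eqref{E:transfer}, with $A$ a transfer matrix, $v$ a column over $\F$ and $u$ a row with entries in $N$, if and only if the following conditions hold.
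\begin{itemize}
\item[(B)] There is a finite set $E\subseteq\Gamma$ containing $0$ such that $f(w)=0$ whenever some factor of $w$ has degree outside $E$.
\item[(R)] There are a finitely generated module $M$, endomorphisms $T_\gamma$ of $M$, an element $m\in M$ and a linear map $\varphi:M\to N$ with $f(w)=\varphi(T_wm)$.
\item[(I)] For $Z:=\sum_{\gamma\in E}Z_\gamma$ and some $q\in\F[z]$, the series $f$ vanishes on the ideal of $\calN$ generated by the homogeneous components of $Zq(Z)-1$.
\end{itemize}
In this case $f$ has finitely many non-zero components, and each of them has the same form. The analogous statements hold for bounded matrices, with \textup{(I)} omitted.
\end{prop}
\begin{proof}
Suppose $f(w)=uA_wv$. Then (R) is clear, (B) holds with $E=\{0\}\cup\{\abs w:A_w\neq0\}$, and (I) follows from Lemma~\ref{L:inverse}.

Conversely, assume (B) and (R). Lifting $m$ and the $T_\gamma$ along a surjection from a free module, we may take $M$ free of finite rank. Consider the free module on the finite set of pairs $(d,D)$ with $\{0,d\}\subseteq D\subseteq E$. Define endomorphisms of it by
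\[
P_\gamma(d,D):=\begin{cases}\bigl(\gamma+d,\ \{0\}\cup(\gamma+D)\bigr)&\text{if }\gamma+D\subseteq E,\\0&\text{otherwise.}\end{cases}
\]
Induction on the length of $w$ gives two facts. If $P_w(d,D)\neq0$, then its second entry contains the degrees of all prefixes of $w$, and all factors of $w$ have degree in $E$. If all factors of $w$ have degree in $E$, then $P_w(0,\{0\})=(\abs w,D_w)$, where $D_w$ is the set of degrees of the prefixes of $w$.

By the first fact, $C(x):=\sum_{\gamma\in E}(P_\gamma\otimes T_\gamma)x^\gamma$ is bounded. Put $v:=(0,\{0\})\otimes m$ and $u\bigl((d,D)\otimes m'\bigr):=\varphi(m')$. The two facts and (B) give $f(w)=uC_wv$. Replacing $u$ by $0$ on the pairs with $d\neq\gamma$ gives the component of $f$ of degree $\gamma$, which vanishes unless $\gamma\in E$. This proves the statements on bounded matrices.

Now assume (I) as well, and let $\mathcal I$ be the ideal in that condition. We make $C$ invertible by a variant of Whitehead's lemma. Put
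\[
A:=\begin{pmatrix}C&Cq(C)-1\\1&q(C)\end{pmatrix},\qquad\text{so that}\qquad
A^{-1}=\begin{pmatrix}q(C)&1-Cq(C)\\-1&C\end{pmatrix}.
\]
Let $\hat A$ be the $2\times2$ matrix given by the same formula with $Z(x):=\sum_{\gamma\in E}Z_\gamma x^\gamma$ in place of $C$. The entries of $\hat A_w$ are homogeneous of degree $\abs w$ in $\calN$, and $A_w$ is the image of $\hat A_w$ under $Z_\gamma\mapsto C_\gamma$. Hence $A$ is bounded, and so it is a transfer matrix.

Modulo $\mathcal I$, the matrix $\hat A$ is lower triangular with top left entry $Z(x)$. So the top left entry $(\hat A_w)_{11}$ is congruent to $Z_w$ if all letters of $w$ lie in $E$, and to $0$ otherwise. In both cases
\[
(u,\,0)\,A_w\binom v0=f\bigl((\hat A_w)_{11}\bigr)=f(w).
\]
Since $\mathcal I$ is graded, the components of $f$ also vanish on $\mathcal I$, and the same argument applies to them.
\end{proof}

\begin{prop}\label{P:pure}
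For every $\F$-module $N$, the natural map $\calT\otimes N\to N^W$ is injective. Consequently $\calT$ is flat, and the maps $\calT^{\otimes n}\to\F^{W^n}$ are injective. The same holds for $\calB$.
\end{prop}
\begin{proof}
Suppose $\sum_{i=1}^bf^{(i)}\otimes n_i$ maps to $0$. Let $N'$ be the kernel of the map $\F^b\to N$ given by the $n_i$. Then $f:=(f^{(1)},\ldots,f^{(b)})$ takes values in $N'$. Using a block sum, write $f(w)=uA_wv$, where $u$ is now a matrix with $b$ rows.

The coefficients of $A$ and $v$ lie in a Noetherian subring. The span of the vectors $A_wv$ over that subring is finitely generated, and hence so is their span $M$ over $\F$. Moreover $A_\gamma M\subseteq M$ and $uM\subseteq N'$. Thus $f$ satisfies (R) as a series with values in $N'$. It also satisfies (B) and (I). By Proposition~\ref{P:recognition}, $f=\sum_jg^{(j)}u_j$ with $g^{(j)}\in\calT$ and $u_j=(u_{j1},\ldots,u_{jb})\in N'$. Therefore
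\[
\sum_if^{(i)}\otimes n_i=\sum_jg^{(j)}\otimes\sum_iu_{ji}n_i=0.
\]
Flatness follows because $N\mapsto N^W$ preserves injections. The claim on tensor powers follows by induction on $n$. For $\calB$, omit (I).
\end{proof}

\begin{prop}\label{P:hopf}
The algebra $\calT$ is a graded Hopf algebra, and $\calB$ is a graded bialgebra. The counit is $f\mapsto f_0$, and the coproduct is determined by
\begin{equation}\label{E:coproduct}
f(w_1w_2)=\sum f'(w_1)f''(w_2).
\end{equation}
The antipode of the series~\eqref{E:transfer} is given by $S(f)_r=uA(x_r)^{-1}\cdots A(x_1)^{-1}v$.
\end{prop}
\begin{proof}
Both algebras are graded by Proposition~\ref{P:recognition}. The identity $uA_{w_1w_2}v=\sum_i(uA_{w_1})_i(A_{w_2}v)_i$ provides a tensor satisfying~\eqref{E:coproduct}. By Proposition~\ref{P:pure} this tensor is unique, and identities between tensors may be checked by evaluating on words. This gives coassociativity, the counit axiom and compatibility with the grading. The coproduct is multiplicative because $(fg)_{r+s}=f_{r+s}g_{r+s}$.

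By Lemma~\ref{L:inverse}, each coefficient $S(f)(w)$ is a linear combination of values $f(w_1)$ with $\abs{w_1}=\abs w$. In particular, any representation of the zero series gives $S(f)=0$. Using block sums, we conclude that $S$ is well defined and linear, and it preserves degrees. Transposing the formula represents $S(f)$ by the transpose of $A^{-1}=q(A)$, which is a transfer matrix. So $S(f)\in\calT$. Finally,
\[
\sum S(f')_r\,f''_r=uA(x_r)^{-1}\cdots A(x_1)^{-1}A(x_1)\cdots A(x_r)v=uv=f_0,
\]
and the other antipode axiom is checked in the same way.
\end{proof}

\section{The terminal object for an arbitrary grading}\label{S:terminal}

Let $(\H,\zeta)$ be a combinatorial coalgebra. Let $\zeta_\gamma$ agree with $\zeta$ on $\H_\gamma$ and vanish on the other components. The \emph{generating function} of $h\in\H$ is the series
\[
\Psi(h)(w):=\zeta_w(h)=(\zeta_{\gamma_1}\cdots\zeta_{\gamma_r})(h).
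\]
It lies in $\calF$, it is homogeneous of degree $\gamma$ when $h$ is, and it is preserved by morphisms. We equip $\calT$ and $\calB$ with the character $\zeta_\calT(f):=f_1(1)=\sum_\gamma f(\gamma)$. By~\eqref{E:coproduct}, each $f$ is then its own generating function.

The algebra $\H^*$ acts on $\H$ from the left by $\varphi\cdot h:=\sum h'\varphi(h'')$, and $\epsilon(\varphi\cdot h)=\varphi(h)$.

\begin{defi}
We call $\H$ \emph{locally finite} if every element lies in a finitely generated $\F$-submodule that is stable under $\H^*$.
\end{defi}

\begin{lemm}\label{L:finite}
If $\F$ is Noetherian, or if $\H$ is projective over $\F$, then $\H$ is locally finite. Also, $\calT$ and $\calB$ are locally finite over every ring.
\end{lemm}
\begin{proof}
The module $\H^*\cdot h$ lies in the span of the finitely many elements $h'$. This settles the Noetherian case. If $\H$ has a dual basis $(e_i,e_i^*)$, then $\Delta(h)=\sum(e_i^*\cdot h)\otimes e_i$, and only finitely many $e_i^*\cdot h$ are non-zero. These elements generate $\H^*\cdot h$. The series~\eqref{E:transfer} lies in the span of the entries of $w\mapsto uA_w$, and this span is stable.
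\end{proof}

\begin{theo}\label{T:main}
Let $\F$ be any commutative ring and $\Gamma$ any commutative monoid.
\begin{itemize}
\item[(a)] A combinatorial Hopf algebra $(\H,\zeta)$ admits a morphism to $(\calT,\zeta_\calT)$ if and only if $\Psi(\H)\subseteq\calT$. The morphism is then unique and equal to $\Psi$.
\item[(b)] If $\H$ is locally finite, then $\Psi(\H)\subseteq\calT$.
\end{itemize}
Hence $(\calT,\zeta_\calT)$ is terminal among locally finite combinatorial Hopf algebras, and among all of them if $\F$ is Noetherian. The same statements hold for coalgebras and for bialgebras, with $\calB$ in place of $\calT$.
\end{theo}
\begin{proof}
A morphism to $\calT$ preserves generating functions, so it equals $\Psi$. Conversely, suppose $\Psi(\H)\subseteq\calT$. Clearly $\Psi$ preserves degrees, counits and characters. It preserves coproducts by Proposition~\ref{P:pure}, because $\zeta_{w_1w_2}=\zeta_{w_1}\zeta_{w_2}$. The map $h\mapsto\Psi(h)_r$ is the convolution product of the $r$ algebra morphisms $h\mapsto\sum_\gamma\zeta_\gamma(h)x_i^\gamma$. These take values in a commutative algebra, so their product is again an algebra morphism. Thus $\Psi$ is a morphism of bialgebras, hence of Hopf algebras. This proves (a).

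For (b), we check the conditions of Proposition~\ref{P:recognition} for $f=\Psi(h)$. Condition (R) holds with $M$ a finitely generated stable submodule containing $h$, since $f(w)=\epsilon(\zeta_w\cdot h)$.

Write $\Delta^{(2)}(h)=\sum_ia_i\otimes b_i\otimes c_i$ as a finite sum with each $b_i$ homogeneous. Then
\begin{equation}\label{E:middle}
f(w_1ww_2)=\sum_i\zeta_{w_1}(a_i)\,\zeta_w(b_i)\,\zeta_{w_2}(c_i).
\end{equation}
The functional $\zeta_w$ vanishes outside degree $\abs w$. So (B) holds with $E$ consisting of $0$ and the degrees of the $b_i$.

Choose a finitely generated stable submodule containing all $b_i$. Apply the Cayley-Hamilton theorem to the action of $\zeta^{-1}=\zeta\circ S$ on it, and multiply by a power of $\zeta$. This gives a polynomial $p(z)=zq(z)-1$ with $p(\zeta)\cdot b_i=0$, and hence $p(\zeta)(b_i)=0$, for all $i$. As $b_i$ is homogeneous, every component $p(\zeta)_\gamma$ vanishes on it. Since $f$ vanishes on words with a letter outside $E$, equation~\eqref{E:middle} gives
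\[
f\bigl(Z_{w_1}\,p(Z)_\gamma\,Z_{w_2}\bigr)=\sum_i\zeta_{w_1}(a_i)\,p(\zeta)_\gamma(b_i)\,\zeta_{w_2}(c_i)=0.
\]
This is (I), and (b) follows.

Terminality now follows from Lemma~\ref{L:finite}. For bialgebras omit (I), and for coalgebras omit also the multiplicativity of $\Psi$.
\end{proof}

\begin{exa}
Let $\Gamma=\NN$ and let $\H$ be connected. Then $\zeta_0=\epsilon$, so letters $0$ do not affect $\zeta_w$, and
\[
\Psi(h)_r=\sum_\alpha\zeta_\alpha(h)M_\alpha(x_1,\ldots,x_r).
\]
Thus $\Psi(\H)\subseteq\QSym$, and part (a) gives back~\cite[Theorem 4.1]{ABS}. Over a field, the bialgebras $\calB$ for $\Gamma=0$ and $\Gamma=\NN$ are those of~\cite{F1} and~\cite{F2}, by uniqueness of terminal objects.
\end{exa}

\section{Gradings by $\NN$ over an arbitrary ring}\label{S:natural}

In this section $\Gamma=\NN$, and nothing is assumed about $\F$ or $\H$.

Let $B$ be an ungraded Hopf algebra with a character $\beta$. Define
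\[
\calQ(B):=\bigoplus_{\alpha=(a_1,\ldots,a_l)}B^{\otimes(l+1)},
\]
the sum running over all compositions. The summand $\alpha$ has degree $a_1+\cdots+a_l$, and we write its pure tensors as $[b_0|a_1|b_1|\cdots|a_l|b_l]$. Let $\pi:\calQ(B)\to B$ be the projection onto degree $0$. Then $\calQ(B)$ is a graded coalgebra with counit $\epsilon\circ\pi$ and coproduct
\[
\Delta[b_0|a_1|\cdots|b_l]:=\sum_{i=0}^l\sum\,[b_0|\cdots|a_i|b_i']\otimes[b_i''|a_{i+1}|\cdots|b_l].
\]
It is a cotensor coalgebra of the kind studied over fields by Nichols~\cite{Ni}. Define a functional $\xi$ by $\xi[b]:=\beta(b)$, $\xi[b_0|a|b_1]:=\epsilon(b_0)\epsilon(b_1)$, and $\xi:=0$ on the summands with $l\geq2$.

Over any commutative ring, the forgetful functor from Hopf algebras to algebras has a right adjoint~\cite{Po}. Its value $\calU$ on the algebra $\F$ is terminal among ungraded Hopf algebras with a character.

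\begin{theo}\label{T:adjoint}
There is a product making $(\calQ(B),\xi)$ a combinatorial Hopf algebra with $B$ as its component of degree $0$. For every combinatorial Hopf algebra $(\H,\zeta)$, each morphism $g:(\H_0,\zeta_0)\to(B,\beta)$ extends uniquely to a morphism $\Phi:(\H,\zeta)\to(\calQ(B),\xi)$. Its component in the summand $\alpha$ is
\begin{equation}\label{E:Phi}
\Phi_\alpha=(g\otimes\zeta_{a_1}\otimes g\otimes\cdots\otimes\zeta_{a_l}\otimes g)\circ\Delta^{(2l)},
\end{equation}
where $g$ is extended by $0$ in positive degrees. In particular, $\calQ(\calU)$ is terminal among all combinatorial Hopf algebras over $\F$.
\end{theo}
\begin{proof}
Following the method of~\cite{ABS}, we begin with a combinatorial coalgebra $\H$ and a morphism $g$ of combinatorial coalgebras.

When $\H=\calQ(B)$ and $g=\pi$, the right side of~\eqref{E:Phi} is the projection onto the summand $\alpha$. Indeed, a term of $\Delta^{(2l)}$ survives only if its odd-numbered factors have degree $0$ and its even-numbered factors lie in the summands $(a_1),\ldots,(a_l)$. The counit axiom of $B$ then restores the tensor. Hence any morphism extending $g$ is given by~\eqref{E:Phi}.

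Conversely, define $\Phi$ by~\eqref{E:Phi}. It extends $g$, preserves degrees and counits, and satisfies $\xi\circ\Phi=\zeta$. Since $\Delta\circ g=(g\otimes g)\circ\Delta$, the term of index $i$ in $\Delta\circ\Phi_\alpha$ is $(\Phi_{(a_1,\ldots,a_i)}\otimes\Phi_{(a_{i+1},\ldots,a_l)})\circ\Delta$. So $\Phi$ is a morphism of coalgebras.

Apply this to $(\calQ(B)\otimes\calQ(B),\xi\otimes\xi)$, with $g$ the product of $B$. We obtain a product $m$ on $\calQ(B)$ that is a morphism of graded coalgebras and makes $\xi$ multiplicative. The two sides of the associative law are morphisms of combinatorial coalgebras that agree in degree $0$, so they are equal. The same reasoning proves the unit laws, and proves $\Phi\circ m=m\circ(\Phi\otimes\Phi)$ when $\H$ is a Hopf algebra and $g$ is a morphism of Hopf algebras.

It remains to find the antipode. The convolution product of $\id$ and $S_B\circ\pi$, in either order, differs from the convolution unit by a graded map that vanishes in degree $0$. The $n$-th convolution power of such a map vanishes in degrees below $n$. Hence both products are invertible, and so is $\id$.
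\end{proof}

For $B=\F$ we get $\calQ(\F)=\QSym$. We next identify $\calT$. Its component of degree $0$ is the Hopf algebra $\calL=\calL(\F)$ of sequences $(uA^nv)_{n\geq0}$ with $A$ an invertible matrix over $\F$. This is also the Hopf algebra $\calT$ for $\Gamma=0$.

Polynomials act on sequences by $(z\cdot s)(n):=s(n+1)$. Call a polynomial \emph{reversible} over $\F$ if it is monic, has coefficients in $\F$, and has a unit as its constant term. By the Cayley-Hamilton theorem and companion matrices, $\calL$ consists of the sequences annihilated by a reversible polynomial.

\begin{prop}\label{P:monomial}
The generating function map is an isomorphism $\calQ(\calL)\cong\calT$. It sends $[s_0|a_1|\cdots|a_l|s_l]$ to the sequence whose $r$-th term is
\[
\sum_{1\leq i_1<\cdots<i_l\leq r}s_0(i_1-1)\,s_1(i_2-i_1-1)\cdots s_l(r-i_l)\;x_{i_1}^{a_1}\cdots x_{i_l}^{a_l},
\]
read as $s_0(r)$ when $l=0$.
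\end{prop}
\begin{proof}
Let $w$ consist of $a_1,\ldots,a_l$ with runs of $n_0,\ldots,n_l$ zeros before, between and after them. By the description of the projections in the previous proof, $\xi_w$ is the projection onto the summand $\alpha$, followed by $s_0\otimes\cdots\otimes s_l\mapsto\prod s_i(n_i)$. This gives the formula. It also gives injectivity, by Proposition~\ref{P:pure} for $\Gamma=0$.

If $s_i(n)=u_iA_i^nv_i$, the displayed sequence is represented by the transfer matrix with diagonal blocks $A_0,\ldots,A_l$ and blocks $x^{a_i}v_{i-1}u_i$ just above them. So $\Psi$ is a morphism into $\calT$. Theorem~\ref{T:adjoint} extends the identity of $\calL$ to a morphism $\Phi:\calT\to\calQ(\calL)$, and $\Psi\circ\Phi=\id$ by Theorem~\ref{T:main}(a). Thus $\Psi$ is onto.
\end{proof}

\begin{coro}\label{C:criterion}
For $\Gamma=\NN$, the Hopf algebra $\calT$ is terminal among all combinatorial Hopf algebras over $\F$ if and only if $(\beta^n(b))_{n\geq0}\in\calL$ for every Hopf algebra $B$, character $\beta$ and element $b\in B$.
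\end{coro}
\begin{proof}
For necessity, place $B$ in degree $0$. Conversely, the condition makes $\calL$ terminal for $\Gamma=0$ by Theorem~\ref{T:main}(a). Then $\calQ(\calU)\cong\calQ(\calL)\cong\calT$.
\end{proof}

\section{The terminal object over non-Noetherian rings}\label{S:rings}

\subsection*{Valuation domains}
Let $V$ be a valuation domain with maximal ideal $\frakm$ and fraction field $K$. Recall that the ideals of $V$ form a chain, that $PV_P=P$ for every prime $P$, and that torsion-free $V$-modules are flat. An ideal $J$ is \emph{idempotent} if $J=J^2$. A proper idempotent ideal is prime: if $a,b\notin J$, then $J=J^2\subseteq(a\frakm)(b\frakm)$, so $ab\notin J$.

\begin{lemm}\label{L:idempotent}
Let $\zeta$ be a character of a Hopf algebra $\H$ over $V$, let $h\in\H$, and put $s(n):=\zeta^n(h)$ for $n\in\ZZ$. Then $s$ has a monic minimal polynomial $\chi\in K[z]$, and $\chi(0)\neq0$. If $\chi$ is not reversible over $V$, then it is reversible over $V_P$ for some non-zero idempotent prime $P$.
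\end{lemm}
\begin{proof}
Let $\calS$ be the $V$-module of all sequences obtained in this way from elements of $\H$. It is stable under shifts in both directions. Each $c\in\calS$ has a finite expansion
\begin{equation}\label{E:expansion}
c(m+n)=\sum_ic_i'(m)c_i''(n),\qquad c_i',c_i''\in\calS.
\end{equation}
So the shifts of $s$ span a finite-dimensional space over $K$ on which the shift is invertible. This gives $\chi$.

Let $C:=\{c\in\calS:\chi\cdot c=0\}$. For $c\in C$, take~\eqref{E:expansion} with as few terms as possible. The $c_i'$ are then linearly independent over $K$. Otherwise, dividing a relation by a coefficient of least valuation would express one of them as a $V$-combination of the others, and shorten the expansion. The same holds for the $c_i''$. Applying $\chi$ in either variable shows that all $c_i'$ and $c_i''$ lie in $C$.

Suppose that $\chi$ is not reversible, and assume first that it splits over $K$. Some root is not a unit of $V$. Replacing $\zeta$ by $\zeta^{-1}$ inverts the roots and does not affect reversibility. So we may assume that there is $b\in\frakm$ such that $b^{-1}$ is a root and $b\lambda^{\pm1}\in V$ for every root $\lambda$. Write
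\[
\prod_\lambda(z-b\lambda)=\chi_1\chi_2,
\]
with roots counted with multiplicity, where the roots of $\chi_1$ are units and those of $\chi_2$ lie in $\frakm$. Then $\chi_1\neq1$. The two factors are monic and coprime modulo $\frakm$, so they generate the unit ideal of $V[z]$. Choose $e\in V[z]$ with $e\equiv1\pmod{\chi_1}$ and $e\equiv0\pmod{\chi_2}$.

For $c\in C$, put $\tilde c(n):=b^nc(n)$. This sequence is annihilated by $\chi_1\chi_2$. Consider the ideal
\[
J:=\{(e\cdot\tilde c)(0):c\in C\}\subseteq V.
\]
Since $C$ is stable under shifts, $(e\cdot\tilde c)(n)\in b^nJ$ for all $n$. We note three consequences.
\begin{itemize}
\item The minimal polynomial $\chi_1\chi_2$ of $\tilde s$ does not divide $e$. So $J\neq0$.
\item By~\eqref{E:expansion}, $(e\cdot\tilde c)(0)=(e^2\cdot\tilde c)(0)=\sum_i(e\cdot\tilde c_i')(0)\,(e\cdot\tilde c_i'')(0)$. So $J=J^2$.
\item The polynomial $\chi_1$ annihilates $e\cdot\tilde c$, and $\chi_1(0)$ is a unit. So $J\subseteq bJ$.
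\end{itemize}
In particular $J\subseteq b^2V$. Thus $J$ is a non-zero idempotent prime and $b\notin J$. All roots of $\chi$ are therefore units of $V_J$, as required.

In general, extend $V$ to a valuation ring $V'$ of a splitting field of $\chi$. The split case, applied to $\H\otimes V'$, gives a prime $P'$ of $V'$. Let $P:=P'\cap V$. Then $\chi$ is reversible over $V'_{P'}\cap K=V_P$. The value group of $V$ has finite index $N$ in that of $V'$. So for $y\in P'$, the power $y^N$ is a unit multiple of some $y_0\in P$. In particular $P\neq0$. If $a\in P$, then $a\in(P')^{2N}$, so $a\in y^{2N}V'$ for some $y\in P'$. Hence $a\in y_0^2V$, and $P$ is idempotent.
\end{proof}

\begin{theo}\label{T:valuation}
Over a valuation domain $V$,
\begin{equation}\label{E:U}
\calU=\calL(V)+\sum_PP\cdot\calL(V_P)\ \subseteq\ \calL(K),
\end{equation}
where $P$ runs over the idempotent primes. For $\Gamma=\NN$, the Hopf algebra $\calT$ is terminal among all combinatorial Hopf algebras if and only if $V$ has no idempotent prime $P$ with $0\neq P\neq\frakm$.
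\end{theo}
\begin{proof}
Let $U$ be the right side of~\eqref{E:U}. Its elements take values in $V$. It is a subalgebra because the primes form a chain, and it is stable under the antipode. By flatness, the tensor powers of $U$ embed in those of $\calL(K)$. Since $P=P^2$, the coproduct of $\calL(K)$ maps $U$ into $U\otimes U$. So $U$ is a Hopf algebra over $V$, with character $s\mapsto s(1)$. As in the proof of Theorem~\ref{T:main}(a), it is terminal provided it contains every generating function.

Let $s$ and $\chi$ be as in Lemma~\ref{L:idempotent}. We show that $(s(n))_{n\geq0}\in U$ by induction on $\deg\chi$, for all valuation domains at once. If $\chi$ is reversible over $V$, there is nothing to prove. Otherwise, consider the idempotent primes $P$ such that $\chi$ is reversible over $V_P$. There is one, by the lemma. Reversibility over $V_P$ says that $P$ avoids certain fixed elements of $V$. So the union of these primes is the largest of them, and we call it $P$.

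The idempotent primes of $V/P$ are the $P'/P$ with $P'\supseteq P$ idempotent, because $P\subseteq(P')^2$ when $P'\supsetneq P$. The reduction $\bar s$ of $s$ modulo $P$ comes from $\H\otimes V/P$, and it is annihilated by the reduction $\bar\chi$. The rings $V$ and $V_{P'}$ are the preimages in $V_P$ of $V/P$ and $V_{P'}/P$. Hence $\bar\chi$ is not reversible over $V/P$, nor over $V_{P'}/P$ for any idempotent prime $P'\supsetneq P$. By the lemma, $\bar\chi$ is not the minimal polynomial of $\bar s$. So the induction hypothesis applies to $\bar s$.

Sequences in $\calL(V/P)$ and $\calL(V_{P'}/P)$ lift to $\calL(V)$ and $\calL(V_{P'})$: lift a reversible polynomial and the initial terms. We thus find $t\in U\cap\calL(V_P)$ such that $s-t$ takes values in $P$. This difference is annihilated by a reversible polynomial over $V_P$, and its initial terms lie in $P$. So $s-t\in P\cdot\calL(V_P)$, which proves~\eqref{E:U}.

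The primes $0$ and $\frakm$ add nothing to $\calL(V)$ in~\eqref{E:U}. If $P$ is another idempotent prime, take $0\neq a\in P$ and $b\in\frakm\setminus P$. The sequence $(ab^{-n})$ lies in $U$. It is not in $\calL(V)$, since $b^{-1}$ is not integral over $V$. The last assertion now follows from Corollary~\ref{C:criterion}.
\end{proof}

\begin{exa}
Let $V$ have value group $\QQ\times\ZZ$, ordered lexicographically. The elements whose value has positive first coordinate form, with $0$, a non-maximal idempotent prime. Then $\calU$ is flat and has no morphism to $\calT$. So flatness cannot replace local finiteness in Theorem~\ref{T:main}.
\end{exa}

\subsection*{A ring over which generating functions do not suffice}
Over a valuation domain the terminal object is still an algebra of generating functions. In general even this fails. We use the difference between an idempotent ideal $I$ and the module $I\otimes I$, which is familiar from almost ring theory~\cite{GR}. Here $\Gamma$ is again arbitrary.

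\begin{theo}\label{T:counter}
There are a commutative ring $\F$, a combinatorial Hopf algebra $(\H,\zeta)$ over $\F$ concentrated in degree $0$, and an element $h\in\H$ with $\Psi(h)=0$, such that no morphism of combinatorial Hopf algebras sends $h$ to $0$. Hence $\Psi$ is not injective on any terminal object over $\F$.
\end{theo}
\begin{proof}
Let $J$ be the non-unital $\QQ$-algebra with basis $t^a$, for rational $0<a\leq1$, where $t^at^b=t^{a+b}$ if $a+b\leq1$ and $t^at^b=0$ otherwise. Let $I:=J/\QQ t$, with quotient map $c\mapsto\bar c$. Let $\F:=\ZZ\oplus I$ be obtained by adjoining a unit. Since $tJ=0$, the algebra $J$ is a $\F$-module, and its product induces a map $I\otimes_\F I\to J$.

Moving powers of $t$ across the tensor sign shows that $t^a\otimes t^b\in J\otimes_\F J$ depends only on $a+b$, and vanishes if $a+b>1$. So the product $J\otimes_\F J\to J$ is an isomorphism of non-unital algebras. Its inverse $\delta$ is coassociative and multiplicative, with counit $c\mapsto\bar c$.

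Adjoin a unit to $J[g,g^{-1}]$, obtaining $\F\oplus J[g,g^{-1}]$. This is a bialgebra with a character, under
\[
\Delta(cg^j):=\delta(c)\,(g^j\otimes g^j),\qquad\epsilon(cg^j):=\bar c,\qquad\zeta(cg^j):=2^{-j}\bar c.
\]
The elements $cg^0-\bar c$, for $c\in J$, annihilate $J[g,g^{-1}]$ and form a biideal on which $\zeta$ vanishes. The quotient $\H$ is a Hopf algebra with antipode $cg^j\mapsto cg^{-j}$. We have $\zeta^n(cg)=2^{-n}\bar c$. So $h:=tg$ satisfies $\Psi(h)=0$.

Suppose that a morphism $\varphi:(\H,\zeta)\to(D,\eta)$ sends $h$ to $0$. Put $d:=\varphi(t^{1/2}g)$. Then $d\otimes d=\Delta\varphi(h)=0$. For monic $p\in\ZZ[z]$, let
\[
D_p:=\{y\in D:(\eta^np(\eta))(y)\in I\text{ for all }n\geq0\}.
\]
These submodules form a directed family, and each contains $d$. Their union is $D$, by the Cayley-Hamilton theorem and Lemma~\ref{L:finite} applied to $D/ID$ over $\F/I=\ZZ$. Hence $d\otimes d=0$ in $D_p\otimes D_p$ for some $p$.

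The functional $p(\eta)$ maps $D_p$ into $I$ and sends $d$ to $p(\frac12)\,\overline{t^{1/2}}$. Applying it to both factors, and then applying $I\otimes_\F I\to J$, gives $p(\frac12)^2\,t=0$. This is impossible, since $\frac12$ is not a root of a monic integer polynomial.
\end{proof}

\section{The odd subalgebra of $\calT$}\label{S:odd}

Let $\Gamma=\NN$ and let $\F$ be any commutative ring. As in~\cite{ABS}, put $\bar\zeta:=\sum(-1)^n\zeta_n$, and call $(\H,\zeta)$ \emph{odd} if $\bar\zeta\zeta=\epsilon$. The generating functions of an odd Hopf algebra satisfy
\begin{equation}\label{E:DS}
\sum_{i+j=n}(-1)^if\bigl(w_1\,(i,j)\,w_2\bigr)=\delta_{n,0}\,f(w_1w_2)
\end{equation}
for all $n\geq0$ and $w_1,w_2\in W$. For $f\in\QSym$ these are the generalized Dehn-Sommerville relations of Bayer and Billera~\cite{BB}. Over a field of characteristic other than $2$, they define the peak algebra inside $\QSym$~\cite[Example 5.10 and Proposition 6.5]{ABS}.

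Let $\calO_n$ be the module of all homogeneous series of degree $n$ that satisfy the relations~\eqref{E:DS}, and let $\calO:=\bigoplus_n\calO_n$. Call a pair $(a,b)$ \emph{balanced} if $a=b$, or if $a$ is odd and $b=a\pm1$. Call a word \emph{reduced} if none of its factors of length $2$ is balanced.

\begin{theo}\label{T:odd}
Over every commutative ring, $\calO$ is a Hopf subalgebra of $\calT$, and it is terminal among all odd combinatorial Hopf algebras. The values of $f\in\calO_n$ on the reduced words of degree $n$ may be chosen arbitrarily, and they determine $f$. The module $\calO_n$ is free, of rank $2^n$ for $n\geq1$ and of rank $2$ for $n=0$.
\end{theo}
\begin{proof}
Let $Z(x):=\sum_{n\geq0}Z_nx^n$, and let $\calE$ be the quotient of $\calN$ by the relations $Z(-x)Z(x)=1$. Then $\calO_n$ is the dual of $\calE_n$. We show that the reduced words form a basis of $\calE$. By base change it suffices to do so over $\ZZ$.

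For each $n$ there is exactly one balanced pair $(a,b)$ with sum $n$. The relation of degree $n$ expresses $Z_aZ_b$ as an integer combination of $1$ (if $n=0$), of $Z_bZ_a$ (if $n$ is odd), and of products $Z_iZ_j$ with $i+j=n$ and $i^2+j^2>a^2+b^2$. Use these relations to rewrite a word. Each resulting word has the same degree. It is either shorter, or has the same length and a larger sum of squares, or arises by moving an odd letter to the right past an even one. So the process terminates, and the reduced words span $\calE$.

Next we count them. For any set of pairs of letters, the generating function of words with no adjacent pair in the set is the reciprocal of that of words with all adjacent pairs in the set, the latter signed by length~\cite{CSV}. A word with all adjacent pairs balanced is either constant, or consists of copies of an odd letter $a$ followed by copies of one of $a\pm1$. There is exactly one such word of each length $r\geq1$ and each degree $n\geq0$. Marking length by $y$ and degree by $x$, the reduced words therefore have generating function
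\[
\Bigl(1-\frac{y}{(1+y)(1-x)}\Bigr)^{-1}=1+y+\sum_{n\geq1}y(1+y)^nx^n.
\]
So there are $2$ of them in degree $0$, and $2^n$ in degree $n\geq1$.

For independence, let $X_n$ have degree $n$, and form the skew group algebra of $\QQ\langle X_1,X_2,\ldots\rangle$ with an involution $\sigma$ of degree $0$ such that $\sigma X_n\sigma=(-1)^{n-1}X_n$. Its dimension in each degree is the number just found. The series $X(x):=\sum X_nx^n$ satisfies $\sigma X(-x)\sigma=-X(x)$. Hence $Z(x)\mapsto\sigma\exp X(x)$ respects the relations of $\calE$. It maps $\calE\otimes\QQ$ onto the skew group algebra, since $\sigma$ and the $X_n$ can be recovered recursively from the images of the $Z_n$. So the reduced words are independent.

Now return to $\F$. The algebra $\calE$ is a graded Hopf algebra in which $Z(x)$ is group-like, with antipode $Z(x)\mapsto Z(-x)$. Its components are free of finite rank. So its graded dual $\calO$ is a graded Hopf algebra, free over $\F$, with odd character $f\mapsto\sum_nf(Z_n)$. Each $f\in\calO$ is its own generating function. By Theorem~\ref{T:main}, the inclusion of $\calO$ in $\F^W$ is a morphism into $\calT$.

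If $(\H,\zeta)$ is odd, then $\Psi(\H)\subseteq\calO$ by~\eqref{E:DS}. The map $\calO\otimes\calO\to\F^{W^2}$ is injective, as one sees by evaluating on pairs of reduced words. The proof of Theorem~\ref{T:main}(a) now shows that $\Psi$ is the unique morphism $\H\to\calO$.
\end{proof}

\begin{exa}
Let $P$ be an eulerian poset with rank function $\rho$, and let $d:P\to\NN$ be any weakly increasing map. Define a matrix indexed by $P$ by
\[
A(x)_{ab}:=(-1)^{\rho(a)-d(a)}x^{d(b)-d(a)}\quad\text{if }a\leq b,
\]
and $A(x)_{ab}:=0$ otherwise. It is bounded. Since $P$ is eulerian, for $a\leq b$ we have
\[
\bigl(A(-x)A(x)\bigr)_{ab}=x^{d(b)-d(a)}\sum_{a\leq c\leq b}(-1)^{\rho(c)-\rho(a)}=\delta_{a,b}.
\]
So every entry of $w\mapsto A_w$ lies in $\calO$. For $d=\rho$, the entry indexed by the bottom and top elements is Ehrenborg's flag enumerator~\cite{Eh}, and~\eqref{E:DS} becomes the theorem of Bayer and Billera.
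\end{exa}

\begin{thebibliography}{99}

\bibitem{AGW} J.~Y. Abuhlail, J. G\'omez-Torrecillas and R. Wisbauer, \emph{Dual coalgebras of algebras over commutative rings}, J. Pure Appl. Algebra \textbf{153} (2000), 107--120.

\bibitem{ABS} M. Aguiar, N. Bergeron and F. Sottile, \emph{Combinatorial Hopf algebras and generalized Dehn-Sommerville relations}, Compos. Math. \textbf{142} (2006), 1--30; arXiv:math/0310016.

\bibitem{BB} M.~M. Bayer and L.~J. Billera, \emph{Generalized Dehn-Sommerville relations for polytopes, spheres and Eulerian partially ordered sets}, Invent. Math. \textbf{79} (1985), 143--157.

\bibitem{BR} J. Berstel and C. Reutenauer, \emph{Noncommutative rational series with applications}, Cambridge University Press, 2011.

\bibitem{CSV} L. Carlitz, R. Scoville and T. Vaughan, \emph{Enumeration of pairs of sequences by rises, falls and levels}, Manuscripta Math. \textbf{19} (1976), 211--243.

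\bibitem{Eh} R. Ehrenborg, \emph{On posets and Hopf algebras}, Adv. Math. \textbf{119} (1996), 1--25.

\bibitem{F1} L. Foissy, \emph{A Sweedler dual seen as a terminal object in a category of bialgebras}, arXiv:2611.33910.

\bibitem{F2} L. Foissy, \emph{Two graded terminal bialgebras}, arXiv:2612.13228.

\bibitem{GR} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. \textbf{1800}, Springer, 2003.

\bibitem{Ha} M. Hazewinkel, \emph{Cofree coalgebras and multivariable recursiveness}, J. Pure Appl. Algebra \textbf{183} (2003), 61--103.

\bibitem{HK} S.~K. Hsiao and G. Karaali, \emph{Multigraded combinatorial Hopf algebras and refinements of odd and even subalgebras}, arXiv:0910.5773.

\bibitem{Ni} W.~D. Nichols, \emph{Bialgebras of type one}, Comm. Algebra \textbf{6} (1978), 1521--1552.

\bibitem{Po} H.-E. Porst, \emph{The formal theory of Hopf algebras. Part II: The case of Hopf algebras}, Quaest. Math. \textbf{38} (2015), 683--708.

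\bibitem{PS} H.-E. Porst and R. Street, \emph{Generalizations of the Sweedler dual}, arXiv:1510.01797.

\end{thebibliography}

\end{document}
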